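\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[height=22cm, width=16cm, hmarginratio={1:1}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}\newcommand{\Gm}{\mathbb G_m}\newcommand{\pp}{\mathfrak p}
\newcommand{\V}{\mathcal V}\newcommand{\K}{\mathcal K}\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}\newcommand{\M}{\mathcal M}\newcommand{\LL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\res}{res}

\begin{document}

\title[Integrality of periods]{Integrality of periods:\\ a Landau criterion for Picard--Fuchs equations}
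\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the integrality criteria of Landau and Christol from hypergeometric series to every irreducible motivic Picard--Fuchs equation whose Laurent series solution at the origin is unique up to a scalar. The $p$-adic valuations of the Taylor coefficients have a sharp lower bound given by a step function, which is read off from Hodge numbers. This decides which products of the coefficients with Pochhammer symbols are integral up to a polynomial factor. It also comes with a proof of the Andr\'e--Christol conjecture for these equations: an integral solution not accompanied by logarithms is algebraic. As an application we classify the integral normalizations of the one-point $r$-spin intersection numbers studied by Dubrovin, Yang and Zagier. For $r=5$ there are nine in each residue class, and for $r\ge7$ there is only one.
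\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and description of the results}

Whether a ratio of factorials is always an integer is decided by the sign of a step function. This is Landau's criterion~\cite{La}, which Christol~\cite{Ch} extended to quotients of Pochhammer symbols $(x)_n=x(x+1)\cdots(x+n-1)$. Both proofs count multiples of $p^k$ among the factors of a product. They therefore do not apply to sequences that satisfy recursions of higher order. In this paper we construct a step function with the same properties for the Taylor coefficients of period functions.

We call a sequence in a number field $K$, or its generating series, \emph{integral} if it lies in $\mathcal O_K[1/M]$ for some integer $M$. We call it \emph{essentially integral} if it becomes integral after multiplication by a nonzero polynomial in the index~$n$.

We begin with the example that led to the question. Let $\tau_g=1,\frac16,\frac{11}{3600},0,\dots$ be the one-point 5-spin intersection numbers. Dubrovin, Yang and Zagier~\cite{DYZ} found three different products of Pochhammer symbols that make these numbers integral. They proved that one of the three generating series is algebraic and announced the same for the other two. This raises the questions of which normalizations are integral and why algebraicity follows (see also~\cite{Za}). For $g=5n$ the answer is as follows.

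\begin{theorem}\label{T1}
Let $u,u'\in\QQ\smallsetminus\ZZ_{\le0}$. The sequence $(u)_n(u')_n\,\tau_{5n}$ is essentially integral if and only if $\{u,u'\}$ is congruent modulo $\ZZ$ to one of the pairs
\begin{gather*}
\{\tfrac25,\tfrac9{10}\},\quad \{\tfrac15,\tfrac45\},\quad \{\tfrac35,\tfrac45\},\quad \{\tfrac7{30},\tfrac9{10}\},\quad \{\tfrac{17}{30},\tfrac9{10}\},\\
\{\tfrac{19}{60},\tfrac{49}{60}\},\quad \{\tfrac{19}{60},\tfrac{59}{60}\},\quad \{\tfrac{29}{60},\tfrac{49}{60}\},\quad \{\tfrac{29}{60},\tfrac{59}{60}\}.
\end{gather*}
In each case $\sum R(n)(u)_n(u')_n\,\tau_{5n}t^n$ is algebraic for some polynomial $R\neq0$.
\end{theorem}

The first three pairs are those of~\cite{DYZ}. The others were found by computer by Bostan, Weil and Yurkevich, who also studied algebraicity (see~\cite{Yu}). Theorem~\ref{T1}, and its analogue for all $r\ge4$ (Theorem~\ref{T4}), will follow from two general theorems that we now describe.

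Let $E\subset K\subset\CC$ be number fields, with $E$ Galois over $\QQ$ with group $G$. Let $U=\Gm\smallsetminus\Sigma$, with coordinate $t$ and $\Sigma$ finite. The fields and the set $\Sigma$ may be enlarged whenever convenient. We call a connection $\M$ on $U$ \emph{motivic} if it is the homology of a complex
\[\HH'\xrightarrow{\ \gamma'\ }\HH\xrightarrow{\ \gamma\ }\HH''\]
of the following kind. The middle term is the de Rham cohomology, in some degree $q$, of a smooth projective family over $U$. The outer terms are direct sums of such connections, of any degrees. The maps are $E$-linear combinations of algebraic correspondences. This class contains the summands cut out by algebraic projectors and the weight-graded pieces of the cohomology of open varieties with a finite group action. It therefore contains all irreducible rigid connections with regular singularities and rational exponents~\cite[Ch.~8]{Ka3}. It is stable under twisting by $t^\rho$, $\rho\in\QQ$, so there is no loss in considering only the exponent~$0$. Our standing hypothesis is:
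\begin{itemize}
\item[(J)] \emph{The monodromy of $\M$ at $t=0$ has exactly one Jordan block with eigenvalue $1$.}
\end{itemize}
Let $m$ be the size of this block. For example, (J) holds with $m=1$ when $0$ is a simple exponent modulo $\ZZ$, and with $m=\operatorname{rank}\M$ at a point of maximal unipotent monodromy.

By (J) there is a nonzero horizontal map $v\colon\M\to K((t))$, unique up to a scalar. Since $\M$ is semisimple~\cite{De}, the connection $\V=\M/\ker v$ is absolutely irreducible. We assume that it is not trivial. The series that we study are
\[f=\sum a_nt^n=v(\omega),\qquad \omega\ \text{a nonzero rational section of }\V .\]

Applying $\sigma\in G$ to the coefficients of $\gamma$ and $\gamma'$ gives conjugates $\V^\sigma$ and $v^\sigma$. The monodromy of $\V^\sigma$ is the $\sigma$-conjugate of that of $\V$. Each $\V^\sigma$ underlies a polarized complex variation of Hodge structure of weight $q$. Let $w_\sigma$ be the largest $j$ with $\Fil^j\V^\sigma\ne0$. Let $e_\sigma\le w_\sigma$ be the largest $j$ such that, in the limit mixed Hodge structure at $0$, $\Fil^j$ meets the block in (J) nontrivially. For a prime $\pp$ of $K$ over $p$ we write $\varphi\in G$ for its Frobenius element, and we normalize $\ord=\ord_\pp$ by $\ord p=1$.

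\begin{theorem}\label{T2}
Assume {\rm(J)}.

\smallskip\noindent{\rm(i) [one prime]} For almost all $\pp$, the series $f$ is $\pp$-integral if and only if $e_\sigma=w_\sigma$ for every power $\sigma$ of $\varphi$.

\smallskip\noindent{\rm(ii) [all primes]} The series $f$ is integral if and only if every $\V^\sigma$ has exactly $m$ nonzero Hodge numbers.

\smallskip\noindent{\rm(iii) [algebraicity]} If $m=1$, then $f$ is integral if and only if it is algebraic.
\end{theorem}

Our second theorem concerns the individual coefficients. Put $\theta=t\,d/dt$ and $\D=K[t^{\pm1}]\langle\theta\rangle$. The rational sections of $\V$ contain a unique simple $\D$-module $\V_{\min}$, the intermediate extension to $\Gm$. Every rational section lies in $\V_{\min}$ after multiplication by a polynomial in $t$. For $s\in\QQ$ let $H_\sigma(s)$ be the first intersection cohomology group of $\PP$ with coefficients in the twist $t^s\V^\sigma$, and let $h_\sigma(s)$ be the largest $j$ with $\Fil^jH_\sigma(s)\neq0$. We will see that, outside a set $\frac1N\ZZ$, the function $h_\sigma$ is periodic and constant on the intervals $(\frac\ell N,\frac{\ell+1}N)$. We extend it by right continuity and define the \emph{Landau function}
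\begin{equation}\label{Delta}
\Delta_\sigma(s)=e_\sigma+1-h_\sigma(s).
\end{equation}
For instance, if $f=(1-t)^{-1/2}$, then $H(s)$ is spanned by $t^{s-1}(1-t)^{-1/2}dt$ for $0<s<1$. This form is square integrable exactly when $s<\frac12$. So $\Delta(s)=\lfloor 2s\rfloor-2\lfloor s\rfloor$, which is Landau's function for $\binom{2n}n$.

Consider also a quotient
\[Q_n=\prod_{i=1}^d\frac{(\alpha_i)_n}{(\beta_i)_n},\qquad \alpha_i,\beta_i\in\tfrac1N\ZZ\smallsetminus\ZZ_{\le0}.\]
We assume that $E$ contains the $N$th roots of unity, so that $G$ acts on $\frac1N\ZZ/\ZZ$. With $\langle x\rangle$ the representative of $x$ in $(0,1]$, put
\[\Lambda_\sigma(s)=\sum_{i=1}^d\Bigl(\bigl\lfloor s-\langle\sigma\alpha_i\rangle\bigr\rfloor-\bigl\lfloor s-\langle\sigma\beta_i\rangle\bigr\rfloor\Bigr).\]

\begin{theorem}\label{T3}
Assume {\rm(J)} and $\omega\in\V_{\min}$, and let $N$ be sufficiently divisible.

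\smallskip\noindent{\rm(i) [lower bound]} There is a polynomial $R\ne0$ such that, for almost all $\pp$ and all $n\ge0$,
\[\ord\bigl(R(n)\,a_n\bigr)\;\ge\sum_{k\ge1,\ p^k\le Nn}\Delta_{\varphi^{-k}}\Bigl(\frac n{p^k}\Bigr).\]

\noindent{\rm(ii) [sharpness]} There is an integer $J$ with the following property. For each $\sigma$, each residue class modulo $N$ contains infinitely many $\ell>0$ such that
\[\min_{|j|\le J}\ \ord a_{n+j}\;\le\;\Delta_\sigma\Bigl(\frac np\Bigr)\]
for almost all $\pp$ with $\varphi^{-1}=\sigma$ and all $n$ with $\lfloor Nn/p\rfloor=\ell$.

\smallskip\noindent{\rm(iii) [Landau criterion]} The sequence $Q_na_n$ is essentially integral if and only if
\[\Delta_\sigma(s)+\Lambda_\sigma(s)\ge0\qquad\text{for all $s$ and all $\sigma\in G$.}\]

\noindent{\rm(iv) [algebraicity]} Suppose that $f$ is algebraic and that no $\alpha_i$ or $\beta_i$ is an integer. If $Q_na_n$ is essentially integral, then $\sum R'(n)Q_na_nt^n$ is algebraic for some polynomial $R'\neq0$.
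\end{theorem}

\begin{remark}
The Andr\'e--Christol conjecture predicts that an integral series whose minimal differential equation is Fuchsian, with no logarithms at $0$, is algebraic; see~\cite{BCR,LL}. For hypergeometric equations it follows from the criteria of Christol~\cite{Ch} and Beukers--Heckman~\cite{BH}. This is the case in which Lam and Litt~\cite{LL} verify the conjecture at singular points. At ordinary points they prove it for initial conditions given by cycle classes and for symmetric powers of families of elliptic curves; see also~\cite{Re}. Theorem~\ref{T2}(iii) proves it at a simple exponent, in any rank and any weight. In contrast with Katz's theorem on the $p$-curvature conjecture~\cite{Ka2}, the hypothesis concerns a single solution. Cases of the ``if'' half of Theorem~\ref{T2}(ii) go back to Andr\'e's results on vanishing cycles~\cite[Ch.~IX]{An}. For rigid connections the Hodge numbers in Theorem~\ref{T2} can be computed by the algorithm of Dettweiler and Sabbah~\cite{DS}.
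\end{remark}

\begin{remark}
Our tool is the strong divisibility of Frobenius, due to Mazur, Fontaine--Laffaille and Faltings~\cite{Ma,FL,Fa}. Katz and Lam--Litt already use Frobenius and the Hodge filtration to turn arithmetic hypotheses into Hodge-theoretic ones. For hypergeometric equations the relation between Christol's step function and Hodge numbers is known~\cite{Fe}, and Hodge data along a Frobenius orbit of twists occur in the estimates of Adolphson and Sperber~\cite{AS}. The main new step here is a chain of twisted de Rham complexes along which Frobenius removes the $p$-adic digits of $n$ one at a time.
\end{remark}

\begin{remark}
We do not prove the Andr\'e--Christol conjecture in general. Hypothesis (J) excludes ordinary points of equations of order greater than one, and the proofs use the motivic structure. We also say nothing about the finitely many bad primes.
\end{remark}

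\noindent{\bf Organization of the paper.} Section~\ref{S2} contains the Hodge theory. In Section~\ref{S3} we introduce Frobenius and prove Theorem~\ref{T2}. Parts (i) and (ii) of Theorem~\ref{T3} are proved in Section~\ref{S4}, and parts (iii) and (iv) in Section~\ref{S5}. Section~\ref{S6} treats the $r$-spin numbers.

\section{Twisted de Rham complexes}\label{S2}

Choose a Galois cover $C\to\PP$, with group $\Gamma$ and \'etale over $U$, that dominates a cover over which the family defining $\HH$ has a semistable model. Enlarging $C$, we may assume that the ramification index over both $0$ and $\infty$ is $N$, and that $x=t^{1/N}$ is a function on $C$. Here $N$ may be replaced by any multiple. Let $D_0,D_\infty,D_\Sigma$ be the reduced preimages of $0,\infty,\Sigma$, and let $\Omega$ be the sheaf of $1$-forms on $C$ with logarithmic poles along them. Fix $c_0\in D_0$. Its stabilizer is $\mu_N$.

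We suppress $\sigma$ when it is fixed. Let $\V_C$ be the canonical extension to $C$ of the pullback of $\V$. Its residues $A_c$ are nilpotent. By Schmid's theorems~\cite{Sc}, the Hodge filtration extends by subbundles and the fibre $\V_c$ carries the limit mixed Hodge structure. In particular $A_c$ is strictly compatible with $\Fil$ and lowers it by one. The block in (J) is the $\mu_N$-invariant part of $\V_{c_0}$. The map $v$ extends to a $\mu_N$-equivariant horizontal map $\V_C\to K[[x]]$ at $c_0$. Its constant term is the projection of $\V_{c_0}$ to the cokernel of $A_{c_0}$ on this block. Thus
\begin{equation}\label{const}
\text{the constant term of $v^\sigma$ is zero on $\Fil^{e_\sigma+1}$ and nonzero on $\Fil^{e_\sigma}$.}
\end{equation}

\begin{lemma}\label{L1}
Let $\bar\sigma$ be $\sigma$ followed by complex conjugation. The number of nonzero Hodge numbers of $\V^\sigma$ is $m+(w_\sigma-e_\sigma)+(w_{\bar\sigma}-e_{\bar\sigma})$.
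\end{lemma}
\begin{proof}
The nonzero Hodge numbers are consecutive, since a gap would produce a horizontal step of $\Fil$. They run from $q-w_{\bar\sigma}$ to $w_\sigma$. The cokernel of $A_{c_0}$ on the block is a line of weight $q+m-1$ and type $(e_\sigma,e_{\bar\sigma})$. Hence $q=e_\sigma+e_{\bar\sigma}-m+1$, and the formula follows.
\end{proof}

For $\ell,\ell'\in\ZZ$ put $\V(\ell,\ell')=\V_C(\ell D_0-\ell'D_\infty)$ and
\[\K_{\log}(\ell,\ell')=\bigl[\V(\ell,\ell')\xrightarrow{\ \nabla\ }\V(\ell,\ell')\otimes\Omega\bigr],\]
with $\Fil^j=[\Fil^j\to\Fil^{j-1}\otimes\,\Omega]$. In degree one, keep only the forms whose residue at each $c\in D_\Sigma$ lies in $A_c\V_c$. Then push forward to $\PP$ and take $\Gamma$-invariants. This gives a filtered complex $\K(\ell,\ell')=[\K^0\to\K^1]$ of vector bundles on $\PP$. We write $H^i$ for its hypercohomology.

Over $\Gm$ this is the usual intersection complex, a quasi-isomorphic subcomplex of the de Rham complex of $\V_{\min}$. The same is true after adding a multiple of $dt/t$ to $\nabla$. Multiplication by $t^{-n}$ gives a filtered isomorphism
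\begin{equation}\label{shift}
\bigl(\K(\ell,\ell'),\ \nabla-n\,dt/t\bigr)\;\cong\;\K(\ell+Nn,\ell'+Nn).
\end{equation}
The term $n\,dt/t$ disappears on passing to $\gr$. So $\gr\K(\ell,\ell+1)$ depends only on $\ell$ modulo $N$.

\begin{lemma}\label{L2}
Let $\frac\ell N<s<\frac{\ell+1}N$. The hypercohomology of $\gr^j\K(\ell,\ell+1)$ is concentrated in degree one, where it is $\gr^jH(s)$. Moreover $H(s)\ne0$.
\end{lemma}
\begin{proof}
At $0$ and $\infty$, the lattice $t^s\K^0(\ell,\ell+1)$ is the extension of $t^s\V$ with exponents in $(0,1)$. So $t^s\K(\ell,\ell+1)$ is the intersection complex of $t^s\V$ on $\PP$, and it has the same graded complex as $\K(\ell,\ell+1)$. By Zucker's theorem~\cite{Zu} (see also~\cite{Sa}), this filtered complex computes intersection cohomology with its Hodge filtration, and its spectral sequence degenerates at $E_1$. The groups $H^0$ and $H^2$ vanish because $t^s\V$ is irreducible and nontrivial. The dimension of $H(s)$ is the sum over $c\in\Sigma$ of the ranks of $T_c-1$, where $T_c$ is the local monodromy. This sum is positive, because an irreducible local system on $\Gm$ with eigenvalue $1$ is trivial.
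\end{proof}

This justifies the definition \eqref{Delta}. Next we define a functional $\kappa$ on $H^1(\K(\ell,\ell'))$: represent a class near $t=0$ by a form $\eta$, and put $\kappa=\res_{t=0}v(\eta)$. It is well defined because $v$ is horizontal, and it is compatible with the inclusions among our complexes. It extracts Taylor coefficients:
\[\kappa\bigl(t^{-n}\eta\,dt/t\bigr)=[t^n]\,v(\eta).\]

\begin{lemma}\label{L3}
Let $\ell_0\in\ZZ$ and $h=h(\ell_0/N)$. There are infinitely many positive $\ell\equiv\ell_0\pmod N$ for which $\kappa$ is nonzero on $H^1(\Fil^h\K(\ell,\ell+1))$.
\end{lemma}
\begin{proof}
Give $\K(\ell_0,\ell_0+1)\otimes K[z]$ the differential $\nabla-z\,dt/t$. By Lemma~\ref{L2}, $H^1(\Fil^h)$ is a nonzero free $K[z]$-module, and for each complex value of $z$ its specialization injects into $H^1$. Choose a basis vector $\xi(z)$. Over the affine curve $\Gm$ it is represented by a form $\sum_iz^i\eta_i\,dt/t$ with $\eta_i\in\V_{\min}$. Put $\eta=\sum_i\theta^i\eta_i$.

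For irrational $z$ the residues at $0$ and $\infty$ have no integer eigenvalues. Hence restriction to $\Gm$ identifies $H^1$ with $\V_{\min}/(\theta-z)\V_{\min}$, after extending scalars to $\CC$. The image of $\xi(z)$ is the class of $\eta$, so $\eta\neq0$. Since $\V$ is irreducible and nontrivial, $v(\eta)$ is not a Laurent polynomial. Under \eqref{shift} we have $\kappa(t^{-n}\xi(n))=[t^n]v(\eta)$, and this is nonzero for infinitely many $n>0$.
\end{proof}

\section{Frobenius structures}\label{S3}

We spread out all the data over $\mathcal O_K[1/M]$. We choose $M$ so that the finitely many modules considered above that are locally free over $K$ stay locally free, and so that the exactness, strictness and vanishing statements about them remain true. In particular this applies to Lemma~\ref{L2}, which involves only $N$ values of $\ell$. Let $\pp\nmid M$ be unramified over a prime $p>q+2$ not dividing $|\Gamma|$. Let $W$ be the completed local ring at $\pp$, with fraction field $K_\pp$ and Frobenius automorphism $\Fr$. From now on we work with $p$-adic formal schemes over $W$.

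We use two $\Fr$-semilinear lifts of Frobenius. On $X_1=\PP\smallsetminus\Sigma$ let $F_1^*t=t^p$. On $X_2=\Gm$ choose, by interpolation, a lift $F_2$ with $F_2^*(t-c)=(t-c)^p\cdot\text{unit}$ near each $c\in\Sigma$. The cover $C$ is logarithmically \'etale, so $F_1$ and $F_2$ lift uniquely to it. The lifts commute with $\Gamma$, and $F_1^*x=x^p$.

For a filtered module or complex $\mathcal F$ without $p$-torsion put
\[\wt{\mathcal F}=\sum_jp^{-j}\Fil^j\mathcal F\ \subset\ \mathcal F[1/p].\]
When the graded pieces are torsion free, $\wt{\mathcal F}/p=\gr\mathcal F/p$.

We need the following theorem of Faltings~\cite[Theorem~6.2]{Fa}. \emph{For almost all $\pp$, the relative logarithmic de Rham cohomology $\HH_C$ of a semistable family is strongly divisible. That is, for each logarithmic Frobenius lift $F$, the crystalline Frobenius is a horizontal isomorphism $\Phi_F\colon F^*\wt\HH_C\to\HH_C$, and the maps for different lifts are related by Taylor's formula.} This structure is preserved by pullback to a larger cover. On the overlap $X_1\cap X_2$, with $\delta=F_2^*t-F_1^*t$ and $\partial=\nabla_{d/dt}$, Taylor's formula reads
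\begin{equation}\label{Taylor}
\Phi_{F_2}(F_2^*\eta)=\sum_{i\ge0}\frac{\delta^i}{i!}\,\Phi_{F_1}(F_1^*\partial^i\eta).
\end{equation}

\begin{prop}\label{P1}
For almost all $\pp$, Frobenius induces $\Gamma$-equivariant horizontal isomorphisms $\Phi_F\colon F^*\wt\V_C^\sigma\to\V_C^{\varphi\sigma}$ satisfying \eqref{Taylor}. At $c_0$ we have
\begin{equation}\label{eigen}
v^{\varphi\sigma}\bigl(\Phi_{F_1}(F_1^*\eta)\bigr)=b_\sigma\,F_1^*\bigl(v^\sigma(\eta)\bigr),\qquad b_\sigma\in K_\pp,\quad \ord b_\sigma=e_\sigma .
\end{equation}
\end{prop}
\begin{proof}
Over $U$, the map $\Phi$ commutes with $\Gamma$, and it commutes with algebraic correspondences up to powers of $p$. It acts on the coefficients in $E$ through $\varphi$. So after inverting $p$ it induces isomorphisms $F^*\M^\sigma_C\cong\M_C^{\varphi\sigma}$. By (J), the $\mu_N$-equivariant horizontal maps from either side to $K_\pp[[x]]$ form a line. This gives \eqref{eigen} on $\M^\sigma$, for some $b_\sigma\ne0$.

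Let $\mathcal B^\sigma\subset\M^\sigma_C$ be the subbundle extending $\ker v^\sigma$. By \eqref{Taylor}, the subbundles $\Phi_F(F^*\mathcal B^\sigma)[1/p]$ glue to a subbundle on the whole rigid generic fibre of $C$. It is algebraic by GAGA. It is $\Gamma$-stable, so it descends to $K_\pp(t)$, and it is killed by $v^{\varphi\sigma}$. Since $\V^{\varphi\sigma}$ is absolutely irreducible, it lies in $\mathcal B^{\varphi\sigma}[1/p]$. The ranks agree, so the two are equal.

Thus $\V_C^\sigma=\mathcal Z/\mathcal Z'$ for subbundles $\mathcal Z'\subset\mathcal Z\subset\HH_C$ that Frobenius carries to their $\varphi$-conjugates after inverting $p$. They are subvariations of Hodge structure, hence filtered direct summands. So for almost all $\pp$ we have $\wt{\mathcal Z}=\wt\HH_C\cap\mathcal Z[1/p]$, likewise for $\mathcal Z'$, and $\wt\V_C^\sigma=\wt{\mathcal Z}/\wt{\mathcal Z}'$. Strong divisibility therefore passes to $\V_C^\sigma$.

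Finally, set $x=0$ in \eqref{eigen} and let $\eta$ run over $\wt\V^\sigma_{c_0}$. For almost all $\pp$ the left side runs over $W$. By \eqref{const}, $v^\sigma(\eta)$ runs over $p^{-e_\sigma}W$. Hence $\ord b_\sigma=e_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Call $v^\sigma$ \emph{$\pp$-integral} if it maps the completed stalk of $\V_C^\sigma$ at $c_0$ into $W[[x]]$. Fix a nonzero rational section $\eta$ of $\V^\sigma$. The sections $\theta^i\eta$ span $\V^\sigma$ over $K(t)$. So for almost all $\pp$, the map $v^\sigma$ is $\pp$-integral if and only if the series $v^\sigma(\eta)$ is.

Suppose that $e_\sigma=w_\sigma$ for all powers $\sigma$ of $\varphi$. Since $\wt\V_C^\sigma\subset p^{-w_\sigma}\V_C^\sigma$, Proposition~\ref{P1} shows that the values of $v^{\varphi\sigma}$ are $W[[x]]$-linear combinations of the series $F_1^*(v^\sigma(\eta))$, $\eta\in\V^\sigma_C$. If $v^\sigma$ is integral modulo $x^i$, it follows that $v^{\varphi\sigma}$ is integral modulo $x^{pi}$. The constant terms are integral, so by induction all these $v^\sigma$ are $\pp$-integral.

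Conversely, suppose that $v^{\varphi\sigma}$ is $\pp$-integral. Fix, independently of $\pp$, a nonzero rational section $\eta$ of $\Fil^{w_\sigma}\V^\sigma$ that is regular at $c_0$. Then $p^{-w_\sigma}\eta\in\wt\V_C^\sigma$, and \eqref{eigen} gives
\[v^\sigma(\eta)\in p^{\,w_\sigma-e_\sigma}\,W[[x]].\]
The series $v^\sigma(\eta)$ is nonzero, and its leading coefficient is a unit for almost all $\pp$. Hence $w_\sigma=e_\sigma$, and $v^\sigma$ is $\pp$-integral. Iterating this proves (i).

Part (ii) follows from (i), Chebotarev's theorem and Lemma~\ref{L1}.

For (iii), let $m=1$ and let $f$ be integral. By (ii), each $\V^\sigma$ has a single Hodge number, so its polarization is definite. The monodromy group of $\V$ thus preserves an $\mathcal O_E$-lattice and is unitary in every embedding of $E$. It is therefore finite. The singularities are regular, so $f$ is algebraic. The converse is Eisenstein's theorem.
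\end{proof}

\section{The Landau function}\label{S4}

We now let Frobenius act on the complexes of Section~\ref{S2}. The argument follows the proof of Mazur's theorem, with the gluing of Deligne and Illusie~\cite{DI}.

\begin{prop}\label{P2}
For almost all $\pp$ and all $\ell,\ell'$, there is a $\Fr$-semilinear bijection
\[\phi\colon H^1\bigl(\wt\K^\sigma(\ell,\ell')\bigr)\longrightarrow H^1\bigl(\K^{\varphi\sigma}(p\ell,p\ell')\bigr)\qquad\text{with}\qquad \kappa(\phi\xi)=p\,b_\sigma\Fr\bigl(\kappa(\xi)\bigr).\]
\end{prop}
\begin{proof}
Let $F$ be $F_1$ or $F_2$. We have $\wt\K_{\log}=[\wt\V(\ell,\ell')\to p^{-1}\wt\V(\ell,\ell')\otimes\Omega]$. Put
\[\phi_F(\eta)=\Phi_F(F^*\eta),\qquad \phi_F(\eta\otimes\zeta)=\Phi_F(F^*\eta)\otimes F^*\zeta\quad(\zeta\in\Omega).\]
The form $F^*\zeta$ is divisible by $p$, and $F$ multiplies $D_0$ and $D_\infty$ by $p$. So $\phi_F$ is a map of complexes from $\wt\K^\sigma_{\log}(\ell,\ell')$ to $\K_{\log}^{\varphi\sigma}(p\ell,p\ell')$.

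We claim that it is a quasi-isomorphism. Both sides are $p$-adically complete and torsion free, so we may check this modulo $p$. There the source becomes the Higgs complex of $\mathcal E=\gr\V^\sigma(\ell,\ell')/p$. Through $\Phi_F$, the target becomes the de Rham complex of $F^*\mathcal E$. Its connection is the canonical one plus a term induced by the Higgs field, which lowers the Hodge degree. Filter both sides by the Hodge degree of $\mathcal E$. On the graded pieces the Higgs field disappears, and $\phi_F$ is the logarithmic Cartier isomorphism~\cite[\S7]{Ka1} tensored with a vector bundle. This proves the claim.

Next we impose the residue conditions. By strictness of $A_c$, the condition at $c\in D_\Sigma$ defines subcomplexes with quotients
\[p^{-1}\wt\V^\sigma_c/A_c\wt\V^\sigma_c\qquad\text{and}\qquad \V^{\varphi\sigma}_c/A_c\V^{\varphi\sigma}_c,\]
placed in degree one. On residues $\phi_F$ acts by $p\Phi_F$, and $A_c\Phi_F=p\Phi_FA_c$. So $\phi_F$ maps the first quotient isomorphically onto the second, and it is a quasi-isomorphism on the subcomplexes. Taking $\Gamma$-invariants is exact. We obtain quasi-isomorphisms $\wt\K^\sigma(\ell,\ell')\to\K^{\varphi\sigma}(p\ell,p\ell')$ over $X_1$ and over $X_2$.

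On $X_1\cap X_2$ define
\[\psi(\eta\,dt)=\sum_{i\ge1}\frac{\delta^i}{i!}\,\Phi_{F_1}(F_1^*\partial^{i-1}\eta),\qquad\eta\in p^{-1}\wt\V^\sigma .\]
Here $p$ divides $\delta$, and $\partial^{i-1}\eta\in p^{-\min(i,q+1)}\wt\V^\sigma$. Since $p>q+2$, the series converges and is integral. By \eqref{Taylor} we have $\phi_{F_2}-\phi_{F_1}=\nabla\psi+\psi\nabla$. So $\phi_{F_1},\phi_{F_2},\psi$ define a map of the \v Cech complexes for the affine cover $\{X_1,X_2\}$. It is a quasi-isomorphism because it is one on each open set and on their intersection. Let $\phi$ be the induced map on $H^1$.

The functional $\kappa$ is computed on $X_1$. The formula for $\kappa(\phi\xi)$ therefore follows from \eqref{eigen} and $\res F_1^*\zeta=p\Fr(\res\zeta)$.
\end{proof}

To iterate Proposition~\ref{P2} we must change lattices. The quotient $\K(\ell,\ell')/\K(\ell-1,\ell')$ is a two-term complex supported at $0$, whose differential is $-\ell$ plus a nilpotent operator. Its cohomology is killed by $\ell^{\operatorname{rank}\V}$. In the same way, the cohomology of $\K(\ell,\ell')/\K(\ell,\ell'+1)$ is killed by $\ell'^{\,\operatorname{rank}\V}$. These quotients are thus acyclic when $p\nmid\ell$ and when $p\nmid\ell'$, respectively. It follows that
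\begin{equation}\label{digit}
\K(p\ell_1,\,p\ell_1+p)\subset\K(\ell,\ell+1)\quad\text{is a quasi-isomorphism for}\quad\ell_1=\lfloor\ell/p\rfloor .
\end{equation}
Let $\mu_\sigma(\ell)\in\ZZ\cup\{\infty\}$ be the minimum of $\ord\kappa$ on $H^1(\K^\sigma(\ell,\ell+1))$.

\begin{lemma}\label{L4}
For almost all $\pp$ we have $\mu_\sigma(\ell)\ge0$ for $0\le\ell<p$, and for every $\ell$,
\[\mu_{\varphi\sigma}(\ell)\ \ge\ \mu_\sigma(\ell_1)+\Delta_\sigma(\ell_1/N),\qquad \ell_1=\lfloor\ell/p\rfloor .\]
\end{lemma}
\begin{proof}
If $0\le\ell<p$, then by \eqref{digit} we may compute in $\K(0,p)$. There $\kappa$ involves only the constant term of $v^\sigma$, which is integral.

For the inequality put $\K=\K^\sigma(\ell_1,\ell_1+1)$ and $h=h_\sigma(\ell_1/N)$. By Lemma~\ref{L2}, the complexes $\Fil^j\K$ with $j>h$ have no hypercohomology. The quotient of $\wt\K$ by $\sum_{j\le h}p^{-j}\Fil^j\K$ is a successive extension of the complexes $\Fil^j\K/p$ with $j>h$, so it has none either. Hence every class in $H^1(\wt\K)$ is represented by a cocycle with values in $p^{-h}\K$. On such a class, $\ord\kappa\ge\mu_\sigma(\ell_1)-h$. Proposition~\ref{P2} and \eqref{digit} now give $\mu_{\varphi\sigma}(\ell)\ge1+e_\sigma+\mu_\sigma(\ell_1)-h$.
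\end{proof}

\begin{lemma}\label{L5}
There are a polynomial $R\ne0$ and an integer $J$ such that, for almost all $\pp$ and all $n$,
\[\min_{|j|\le J}\ord a_{n+j}\ \le\ \mu_1(Nn)\ \le\ \ord\bigl(R(n)a_n\bigr).\]
\end{lemma}
\begin{proof}
The module $\V_{\min}$ is simple, so every nonzero element generates it. In particular $\omega=\sum_i\theta^i\eta_i$, where the $\eta_i\,dt/t$ are sections of $\K^1$ over $\Gm$. Choose $c\ge1$ so large that these forms are global sections of $\K^1(c,-c)$ and that $H^1(\PP,\K^0(c,-c))=0$. Let $I_n\subset K_\pp$ be the image under $\kappa$ of $H^1(\K(Nn+c,Nn-c))$.

By \eqref{shift} and the choice of $c$, the $W$-module $I_n$ is spanned by the numbers $[t^n]v(\eta)$, where $\eta\,dt/t$ runs through a fixed finite set spanning the global sections of $\K^1(c,-c)$. Hence $a_n=\sum_in^i[t^n]v(\eta_i)$ lies in $I_n$. Each of these finitely many $\eta$ lies in $\D\omega$, so also $I_n\subset\sum_{|j|\le J}Wa_{n+j}$ for a fixed $J$.

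Finally, $\K(Nn,Nn+1)\subset\K(Nn+c,Nn-c)$. By the discussion preceding \eqref{digit}, the cokernel on $H^1$ is killed by $R(n)=\prod_{|j|\le c}(Nn+j)^{\operatorname{rank}\V}$. So the image of $H^1(\K(Nn,Nn+1))$ under $\kappa$ lies between $R(n)I_n$ and $I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(i), (ii)}]
Apply Lemma~\ref{L4} to $Nn,\lfloor Nn/p\rfloor,\lfloor Nn/p^2\rfloor,\dots$, stopping at the first term smaller than $p$. This bounds $\mu_1(Nn)$ from below by the sum in (i), and Lemma~\ref{L5} gives (i).

For (ii), take $\ell$ as in Lemma~\ref{L3}, and a class $\xi\in H^1(\Fil^h\K^\sigma(\ell,\ell+1))$ over $K$ with $\kappa(\xi)\neq0$. For almost all $\pp$ the class $\xi$ is integral and $\kappa(\xi)$ is a unit. Then $p^{-h}\xi$ defines a class in $H^1(\wt\K^\sigma(\ell,\ell+1))$, and
\[\ord\kappa\bigl(\phi(p^{-h}\xi)\bigr)=1+e_\sigma-h=\Delta_\sigma(\ell/N).\]
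If $\varphi\sigma=1$ and $\lfloor Nn/p\rfloor=\ell$, then \eqref{digit} gives $\mu_1(Nn)\le\Delta_\sigma(\ell/N)=\Delta_\sigma(n/p)$. Lemma~\ref{L5} completes the proof.
\end{proof}

\section{Products with Pochhammer symbols}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(iii)}]
We first recall Christol's count. Let $\alpha$ be one of the parameters and let $p$ be large. The factors of $(\alpha)_n$ divisible by $p^k$ are the numbers $p^k\vartheta$ with
\[\vartheta\equiv\varphi^{-k}\alpha\pmod\ZZ,\qquad 0<p^k\vartheta<n+\alpha .\]
If the last inequality is replaced by $p^k\vartheta\le n$, the number of solutions becomes $\lfloor n/p^k-\langle\varphi^{-k}\alpha\rangle\rfloor+1$. The change is at most the number of multiples of $p^k$ among the integers $Nn+j$, $|j|\le N|\alpha|$. The functions $\Lambda_\sigma$ vanish on $[0,1/N)$. Summing over $k$, we obtain a polynomial $R_Q\neq0$ with
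\begin{equation}\label{Q}
\Bigl|\ord Q_n-\sum_{k\ge1,\ p^k\le Nn}\Lambda_{\varphi^{-k}}(n/p^k)\Bigr|\le\ord R_Q(n).
\end{equation}

If $\Delta_\sigma+\Lambda_\sigma\ge0$ for all $\sigma$, then $R(n)R_Q(n)Q_na_n$ is integral by (i) and \eqref{Q}.

Otherwise $\Delta_\sigma+\Lambda_\sigma<0$ on some interval $[\frac\ell N,\frac{\ell+1}N)$. By periodicity we may take $\ell$ as in (ii). Let $R'$ be any nonzero polynomial, and let $\pp$ be one of the infinitely many large primes with $\varphi^{-1}=\sigma$. The polynomial $R'R_Q$ has boundedly many roots modulo $\pp$. So we can choose $n$ such that, for all $|j|\le J$, we have $\lfloor N(n+j)/p\rfloor=\ell$ and $(R'R_Q)(n+j)$ is a unit. Then $\ord Q_{n+j}=\Lambda_\sigma(\ell/N)$ by \eqref{Q}. By (ii), one of the numbers $R'(n+j)Q_{n+j}a_{n+j}$ is not $\pp$-integral. Hence $Q_na_n$ is not essentially integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(iv)}]
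Cancelling factors changes $Q_n$ by a rational function of $n$, so we may assume that no $\beta_i-\alpha_i$ is an integer. Since no parameter is an integer, $Q_n$ extends to a finite nonzero value for every $n\in\ZZ$. Let $Q$ also denote the operator $t^n\mapsto Q_nt^n$ on $K((t))$.

We first realize $Qf$ as a period. Put $\LL_0=\V$. Let $\LL_i$ be the connection on $U$ whose fibre at $t$ is
\[H^1\bigl(U\smallsetminus\{t\},\ \LL_{i-1}\otimes(y/t)^{\alpha_i}(1-y/t)^{\beta_i-\alpha_i}\bigr),\]
where $y$ is the coordinate on $U\smallsetminus\{t\}$. There is no other cohomology, because the monodromy at $y=t$ is a nontrivial scalar. For small $t$, integrate over a Pochhammer contour around $0$ and $t$. By the beta integral, this turns a horizontal map $\LL_{i-1}\to K((t))$ into a horizontal map $\LL_i\to K((t))$, and it multiplies $n$th coefficients by $(\alpha_i)_n/(\beta_i)_n$, up to a constant. So $Qf$ lies in the image of a horizontal map $\LL_d\to K((t))$.

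We claim that $1$ is a simple eigenvalue of the monodromy of each $\LL_i$ at $0$. This holds for $\LL_0$ by (J), since the monodromy of $\V$ is finite. For the inductive step, cut $U\smallsetminus\{t\}$ along a small circle $|y|=\epsilon$, with $|t|\ll\epsilon$. On the cohomology of the circle and of its exterior, the monodromy in $t$ is the scalar of $t^{-\beta_i}$, which is not $1$. In the interior, $\LL_{i-1}$ is a successive extension of rank one connections $y^\mu$. Substituting $y=tu$ shows that each of them contributes one line, with the monodromy of $t^\mu$. The claim follows from the Mayer--Vietoris sequence.

By the Leray spectral sequence, $\LL_d$ is the $d$th cohomology of the varieties
\[\{(y_1,\dots,y_d)\in U^d:\ y_i\neq y_{i+1},\ y_d\ne t\}\]
with coefficients in an irreducible connection with finite monodromy. It is therefore cut out, in the cohomology of a finite Galois cover, by an idempotent of the group algebra. The weight spectral sequence~\cite{De} of an equivariant compactification shows that its weight-graded pieces are motivic, after shrinking $U$. One of them satisfies (J) with $m=1$, and the others do not have the eigenvalue~$1$.

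Now let $g=R(\theta)Qf\ne0$ be integral. Choose an irreducible differential submodule of $K(t)\langle\theta\rangle g\subset K((t))$. Its elements are integral. It is a subquotient of $\LL_d$ with eigenvalue $1$, so it is either trivial or a connection to which Theorem~\ref{T2}(iii) applies. In both cases its elements are algebraic. Hence $Pg$ is nonzero and algebraic for some $P\in\D$.

Conjugation by $Q^{\pm1}$ takes an element of $\D$ to an operator $\sum_jr_j(\theta)t^j$, where the $r_j$ are rational functions without integer poles. So there is a polynomial $R_1$ without integer roots such that $R_1(\theta)Pg=QP_1f$ with $P_1\in\D$, and then $P_1f\ne0$. Since $\D f$ is simple, $f=P_2P_1f$ for some $P_2\in\D$. Thus
\[Qf=(QP_2Q^{-1})\,R_1(\theta)Pg .\]
Clearing denominators once more gives $R'(\theta)Qf\in\D\,Pg$, and this series is algebraic.
\end{proof}

\section{The $A$ series}\label{S6}

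Let $r\ge4$, and let $\tau(g)$ be the one-point $r$-spin intersection number of genus $g$, denoted $\tau_{A_{r-1}}(g)$ in~\cite{DYZ}. Put $d=1$ if $r$ is even and $d=2$ if $r$ is odd. Fix $g_0$ with $0\le g_0<dr/2$ and $r\nmid2g_0-1$, and put
\[g_n=g_0+\frac{dr}2\,n,\qquad \rho=\frac{2g_0-1}{dr}.\]
As we will see, $\tau(g_n)$ is a coefficient of an algebraic function divided by $d$ Pochhammer symbols. So we consider normalizations by $d$ such symbols.

\begin{theorem}\label{T4}
Let $u_i=\rho+\nu_i\in\QQ\smallsetminus\ZZ_{\le0}$ for $1\le i\le d$. The sequence $(u_1)_n\cdots(u_d)_n\,\tau(g_n)$ is essentially integral if and only if no $u_i$ is an integer and the $\nu_i$ appear, modulo $\ZZ$, in the following table, where all signs are independent.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|l|}\hline
r=4&0,\quad\pm\frac14,\quad\pm\frac16\\\hline
r=5&\{0,\frac12\},\quad\{0,\pm\frac13\},\quad\{\pm\frac1{10},\pm\frac3{10}\},\quad\{\pm\frac1{12},\pm\frac5{12}\}\\\hline
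r=6&0,\quad\pm\frac16\\\hline
r\ge7&0\ \ (r\text{ even}),\qquad\{0,\frac12\}\ \ (r\text{ odd})\\\hline
\end{array}\]
In all these cases the generating series is algebraic, after multiplying its coefficients by a suitable nonzero polynomial in $n$.
\end{theorem}

The entries $0$ and $\{0,\frac12\}$ are the normalization found for all $r$ in~\cite{DYZ}. Theorem~\ref{T1} is the case $r=5$, $\rho=-\frac1{10}$.

\begin{proof}
Put
\[P(y)=\frac{(y+\frac12)^{r+1}-(y-\frac12)^{r+1}}{r+1},\]
and let $y=\sum_{g\ge0}\tilde a_g\,\xi^{1-2g}$ be the solution of $P(y)=\xi^r$ with $\tilde a_0=1$. By \cite[Theorem~5(iii)]{DYZ}, for $g\ge1$ with $r\nmid 2g-1$ we have
\[\tau(g)=\frac{(-1)^{g+\lfloor\lambda\rfloor}\,r^{1-g}\,\tilde a_g}{(\lambda-\lfloor\lambda\rfloor)_{\lfloor\lambda\rfloor}},\qquad\lambda=\frac{2g-1}r .\]
Put $a_n=\tilde a_{g_n}$. Up to a constant and a geometric factor, the sequence in the theorem is $Q_na_n$, where
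\[Q_n=\prod_{i=1}^d\frac{(u_i)_n}{\bigl(\rho+\frac{i-1}d\bigr)_n}.\]

\smallskip\noindent\emph{The connection.} Put $t=P(y)^{-d}$. The odd rational functions of $y$ form a motivic connection on the $t$-line. Its exponents at $0$ are the classes $k/(dr)$ with $k$ odd, each occurring once. So its twist by $t^{-\rho}$ satisfies (J) with $m=1$. The map $v$ retains the integer powers of $t$ in the expansion at $y=\infty$, and $\sum a_nt^n=v(t^{-\rho}y)$.

The critical points of $P$ are simple and are indexed by the $r$th roots of unity $\zeta\neq1$. The critical values are $(\zeta-1)^{-r}/(r+1)$. They are nonzero, so $P$ has simple roots.

If $r$ is odd, the critical values are distinct, and $P$ has monodromy group $S_r$. The odd functions then split into the line spanned by $P=t^{-1/2}$ and an irreducible complement $\mathcal Y$ containing $y$. If $r$ is even, $P$ is even and $y=0$ is the only critical point with value $P(0)$. The monodromy is then a transitive group of signed permutations containing a single sign change. So the odd functions form an irreducible connection $\mathcal Y$.

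In both cases $\V^\sigma=t^{-\sigma\rho}\mathcal Y$ and $e_\sigma=0$. The section $t^{-\rho}y$ is locally bounded on $\Gm$, so it lies in $\V_{\min}$.

\smallskip\noindent\emph{The Landau function.} Put $z=s-\sigma\rho$, reduced modulo $1$ to a generic point of $(0,1)$. Since the monodromy is finite, $h_\sigma(s)$ is $1$ if $t^z\mathcal Y$ has a nonzero square integrable holomorphic form, and $0$ otherwise. The summand $t^{-1/2}$ carries no such form. So we look for forms $P^{-dz}B(y)\,dy$, with $B$ an even polynomial that vanishes to order greater than $dz-1$ at the roots of $P$ and has degree less than $drz-1$.

If $dz<1$, such a $B$ exists exactly when $z>c_1:=\frac1{dr}$. If $d=2$ and $z>\frac12$, then $B$ must be $P$ times an odd polynomial, and it exists exactly when $z>c_2:=\frac12+\frac1r$. Therefore
\[\Delta_\sigma(s)=\begin{cases}1&\text{if $z\in[0,c_1)$, or if $d=2$ and $z\in[\frac12,c_2)$,}\\0&\text{otherwise.}\end{cases}\]

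\smallskip\noindent\emph{The criterion.} Regard $T_\sigma=\Delta_\sigma+\Lambda_\sigma$ as a right continuous function of $z\in\mathbb R/\ZZ$. It jumps by $+1$ at each $\sigma\nu_i$ and by $-1$ at each $c_i$, $1\le i\le d$. Let $I_1=[-c_1,c_1]$ and, if $d=2$, let $I_2=[1-c_2,c_2]$. These arcs are disjoint, and their union $I$ is not the whole circle.

The point $s=0$ corresponds to $z_\sigma=-\sigma\rho$. This is an odd multiple of $\frac1{dr}$, different from $\frac12$ when $d=2$. So $z_\sigma$ is not interior to $I$, and $T_\sigma(z_\sigma)=0$. Let $\epsilon$ be the number of integers among the $u_i$, which is also the number of $i$ with $\sigma\nu_i=z_\sigma$. Away from the jumps we have
\[T_\sigma(z)+T_{\bar\sigma}(-z)=\mathbf 1_I(z)-\epsilon ,\]
since the two sides have the same jumps and agree just to the right of $z_\sigma$.

Suppose that all $T_\sigma$ are nonnegative. Then $\epsilon=0$ and $T_\sigma$ vanishes outside $I$. Hence each arc $I_i$ contains exactly one of the points $\sigma\nu_1,\dots,\sigma\nu_d$. Conversely, suppose that $\epsilon=0$ and that, after renumbering, $\sigma\nu_i\in I_i$. Then $T_\sigma$ is the indicator function of the union of the arcs $[\sigma\nu_i,c_i)\subset I_i$, because $z_\sigma$ lies in none of them. By Theorem~\ref{T3}(iii), it remains to find all $\nu_i$ such that
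\begin{equation}\label{cond}
\text{for every $\sigma$, each arc $I_i$ contains exactly one of $\sigma\nu_1,\dots,\sigma\nu_d$.}
\end{equation}

\smallskip\noindent\emph{Even $r$.} All reduced fractions with the same denominator $b$ as $\nu_1$ must lie in $[-\frac1r,\frac1r]$ modulo $1$. This excludes $b=2$. For $b>2$, the one nearest to $\frac12$ is at distance $\frac1{2b}$, $\frac1b$ or $\frac2b$ from it, according as $b$ is odd, $b\equiv0$ or $b\equiv2\pmod4$. So the possibilities are $b=1$, $b=4$ with $r=4$, and $b=6$ with $r\le6$.

\smallskip\noindent\emph{Odd $r$.} The set $I$ does not meet $(\frac1{10},\frac3{10})$. We claim that for $b\notin\{1,2,3,10,12\}$ this interval contains a reduced fraction with denominator $b$. For $4\le b\le9$ take $1/b$. If $b>10$ is prime to $2$ or to $3$, multiply $1/b$ repeatedly by that prime. If $b=6k$ with $k\ge3$, take $(k+c)/b$, where $c=1,4,3,2,1,2$ for $k\equiv0,1,\dots,5\pmod 6$. This proves the claim.

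So the denominators of $\nu_1$ and $\nu_2$ lie in $\{1,2,3,10,12\}$, and the last three occur only for $r=5$. Denominator $1$ always gives a point of $I_1$, and denominators $2$ and $3$ always give points of $I_2$. For denominators $10$ and $12$, the arc containing $\sigma\nu_i$ is determined by the quadratic character of conductor $5$ or $12$, respectively. Condition \eqref{cond} thus leaves exactly the pairs in the table.

Finally, no parameter of $Q_n$ is an integer in the cases listed. Algebraicity therefore follows from Theorem~\ref{T3}(iv).
\end{proof}

\end{document}
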